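\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\sh}{\mathscr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\proofstep}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}

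\title[Chen-Jiang decompositions for singular fibres]{Chen-Jiang decompositions for singular fibres of degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if \(X\) is a projective Cartier divisor with semiample normal bundle in a variety with rational singularities, then the higher direct images of \(\omega_X\) along any morphism from \(X\) to an abelian variety admit Chen-Jiang decompositions. The divisor may be arbitrarily singular, and the morphism need not extend beyond it. In particular, the result holds for all smoothable semi-log canonical varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let \(f\colon X\to A\) be a morphism from a complex projective variety to an abelian variety. When \(X\) is smooth, generic vanishing theory \cite{GL87,GL91,Sim93,Hac04} shows that the loci
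\[
V^k(A,f_*\omega_X)=\{\alpha\in\hat A\mid H^k(A,f_*\omega_X\otimes\alpha)\ne0\}
\]
are finite unions of torsion translates of abelian subvarieties, of codimension at least \(k\). For generically finite \(f\), Chen and Jiang \cite{CJ18} account for the components of codimension exactly \(k\) by a decomposition
\[
f_*\omega_X\cong\bigoplus_j\alpha_j\otimes p_j^*\sh F_j .
\]
Here the \(\alpha_j\) are torsion line bundles, the \(p_j\colon A\to A_j\) are quotients with connected fibres, and the \(\sh F_j\) are M-regular.

Pareschi, Popa and Schnell \cite{PPS17} obtain such Chen-Jiang decompositions for arbitrary \(f\) and all higher direct images, also for compact K\"ahler manifolds. Villadsen \cite{Vil20} recovers the projective case from a splitting theorem for direct images of canonical bundles. Pluricanonical bundles are treated by Lombardi, Popa and Schnell \cite{LPS20}, and klt pairs by Jiang and by Meng \cite{Jia20,Men21}, who both ask about the log canonical case. Benammar Ammar \cite{BA26} has recently shown that the decomposition fails there: for a certain log smooth surface \((Y,D)\) over an elliptic curve, \(f_*\omega_Y(D)\) is the non-split self-extension of the trivial bundle.

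We show that the decomposition nevertheless holds far beyond klt singularities, under a hypothesis on how \(X\) is embedded.

\begin{mainthm}\label{thm:A}
Let \(P\) be a variety with rational singularities, and let \(X\subset P\) be a projective effective Cartier divisor whose normal bundle \(\cO_X(X)\) is semiample. For any morphism \(f\colon X\to A\) to an abelian variety, any semiample line bundle \(L\) on \(X\) and any \(i\), the sheaf \(R^if_*(\omega_X\otimes L)\) admits a Chen-Jiang decomposition.
\end{mainthm}

The case of a smooth variety \(X\) corresponds to \(P=X\times\mathbb A^1\). In general \(X\) may be reducible, non-reduced and not log canonical. The theorem gives the decomposition in the following situations.
\begin{enumerate}
\item For \(\omega_X\), where \(X\) is any scheme-theoretic fibre of a non-constant morphism from a smooth projective variety to a smooth curve.
\item For \(\omega_X\), where \(X\) is smoothable and has semi-log canonical, or just Du Bois, singularities (Corollary \ref{cor:smoothable}). This covers all stable limits of smooth canonically polarized varieties.
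\item For \(\omega_Y(D)\), where \(Y\) is smooth projective and \(D\) is any effective divisor with \(\cO_D(D)\) semiample (Corollary \ref{cor:pairs}).
\end{enumerate}
We also prove a version in higher codimension (Theorem \ref{thm:CJ}). Theorem \ref{thm:A} becomes false if the normal bundle is only nef. It also becomes false without the hypothesis on \(P\), even for smoothable Gorenstein \(X\) (Section \ref{sec:examples}).

Even when \(X\) is a fibre in a family, one cannot argue by specialization, because \(f\) and \(L\) are given only on \(X\). For instance, a stable curve with an elliptic tail maps onto that tail, and this map does not extend to a general smoothing. Instead we follow the inductive strategy of \cite{CJ18,Vil20}, which requires splitting off \(p^*R^kp_*f_*\omega_X\) for a quotient \(p\colon A\to B\) of relative dimension \(k\). This is provided by the next result, whose proof is deferred to Section \ref{sec:splitting}.

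\begin{mainthm}\label{thm:B}
Let \(X\) and \(L\) be as in Theorem \ref{thm:A}. Let \(g\colon Y\to Z\) be a smooth fibration of relative dimension \(k\) between smooth projective varieties, and let \(f\colon X\to Y\) be any morphism. Then \(\sh F=R^if_*(\omega_X\otimes L)\) has \(\omega_{Y/Z}\otimes g^*R^kg_*\sh F\) as a direct summand.
\end{mainthm}

For \(X\) smooth, \(f\) surjective, \(i=0\), and \(L\) and \(\omega_{Y/Z}\) trivial, this is \cite[Theorem B]{Vil20}. Villadsen also points out that Hodge modules would remove the condition on \(\omega_{Y/Z}\).

For smooth \(X\) the splitting comes from the semisimplicity of polarizable variations of Hodge structure. Unlike \cite{Vil20}, we use Saito's theory, and our objects are nearby cycles, which are not semisimple. They do satisfy the hard Lefschetz theorem for morphisms defined only on the special fibre, and this suffices to split off the part that is constant along the fibres of \(g\). However, nearby cycles only see the associated graded of a filtration on \(\omega_X\). We therefore work with a filtered \(\cD\)-module whose lowest piece is \(\omega_X\) itself. It is isomorphic to the nearby cycles once the filtration is forgotten, which forces its direct images to be strict. Moreover the equation of \(X\) lowers its filtration, which allows us to push it forward along \(f\).

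\section{Preliminaries}

All schemes are separated and of finite type over \(\mathbb C\). Varieties are allowed to be disconnected. A fibration is a surjective morphism with connected fibres.

\subsection{Generic vanishing}

For a coherent sheaf \(\sh F\) on an abelian variety \(A\), define \(V^k(A,\sh F)\subset\hat A\) as in the introduction. The sheaf is a \emph{GV-sheaf} if \(\codim V^k(A,\sh F)\ge k\) for all \(k\). It is \emph{M-regular} if \(\codim V^k(A,\sh F)>k\) for all \(k>0\).

\begin{definition}[\cite{LPS20}]
A \emph{Chen-Jiang decomposition} of \(\sh F\) is an isomorphism with a finite direct sum of sheaves \(\alpha\otimes p^*\sh G\), where \(\alpha\in\hat A\) is torsion, \(p\colon A\to B\) is a quotient with connected fibres, and \(\sh G\) is M-regular on \(B\).
\end{definition}

\begin{lemma}\label{lem:loci}
A sheaf \(\sh F\) with a Chen-Jiang decomposition is a GV-sheaf, and each codimension \(k\) component of \(V^k(A,\sh F)\) is a torsion translate of an abelian subvariety.
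\end{lemma}

\begin{proof}
We may assume \(\sh F=\alpha\otimes p^*\sh G\), with \(p\) of relative dimension \(e\). By the Leray spectral sequence, \(V^k(A,\sh F)\) lies in the union of the sets \(\alpha^{-1}\otimes p^*V^j(B,\sh G)\) with \(j\ge k-e\). Those with \(j>0\) have codimension greater than \(e+j\ge k\). The one with \(j=0\) occurs only if \(e\ge k\), and it lies in \(\alpha^{-1}\otimes p^*\hat B\), which has codimension \(e\).
\end{proof}

\subsection{Hodge modules of Lefschetz type}

We use right \(\cD\)-modules and the conventions of \cite{Sai88,Sai90}. Let \((\cM,F)\) be a \(\cD\)-module with a good filtration on a smooth variety \(W\). Let \(h\colon W\to Y\) be a morphism to a smooth variety that is projective on the support of \(\cM\). The filtered direct image \(h_+\cM\) is \emph{strict} if the maps \(\cH^i(F_qh_+\cM)\to\cH^ih_+\cM\) are all injective. If \(F_{-1}\cM=0\), then by construction
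\begin{equation}\label{eq:lowest}
F_{-1}h_+\cM=0,\qquad F_0h_+\cM=\mathbf Rh_*F_0\cM .
\end{equation}
For a morphism of smooth varieties \(\rho\colon T\to W\), we write \(\rho^\dagger=\omega_{T/W}\otimes\rho^*\).

\begin{definition}
A mixed Hodge module \(M\) is of \emph{Lefschetz type} if there are an integer \(w\), a morphism \(N\colon M\to M(-1)\), and a \((-1)^w\)-symmetric pairing \(S\) given by an isomorphism \(M\cong(\mathbf DM)(-w)\), such that:
\begin{enumerate}
\item \(S(N\cdot,\cdot)+S(\cdot,N\cdot)=0\);
\item \(N^j\colon\gr^W_{w+j}M\to(\gr^W_{w-j}M)(-j)\) is an isomorphism for all \(j\ge0\);
\item \(S(\cdot,N^j\cdot)\) polarizes \(\ker N^{j+1}\subset\gr^W_{w+j}M\) for all \(j\ge0\).
\end{enumerate}
\end{definition}

This notion is invariant under Tate twists, and does not depend on the variety in which the support of \(M\) is embedded.

\begin{theorem}[Saito]\label{thm:saito}
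\leavevmode
\begin{enumerate}
\item If \(t\) is a regular function on a smooth variety \(Q\), non-zero on each component, then the nearby cycles \(\psi_t\mathbb Q^H_Q[\dim Q]\) are of Lefschetz type.
\item Let \(M\) be of Lefschetz type on \(W\), and let \(h\colon W\to Y\) be projective on its support, with relatively ample class \(\ell\). Then the direct image of the underlying filtered \(\cD\)-module is strict, and its cohomology modules underlie \(\cH^ih_*M\). These are of Lefschetz type, and
\[
\ell^i\colon\cH^{-i}h_*M\to(\cH^ih_*M)(i)
\]
is an isomorphism of mixed Hodge modules for all \(i\ge0\).
\item Let \(M\) be of Lefschetz type on \(W\), with underlying filtered \(\cD\)-module \((\cM,F)\). Let \(\rho\colon T\to W\) be either smooth, or the inclusion of a general member of a base point free linear system. Then \((\rho^\dagger\cM,\rho^\dagger F)\) underlies a Tate twist of \(\rho^*M[\dim T-\dim W]\), which is of Lefschetz type.
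\end{enumerate}
\end{theorem}

Part (1) follows from the definition of a polarization, since \(\mathbb Q^H_Q[\dim Q]\) is polarizable \cite[5.2.10, 5.4.3]{Sai88}.

Part (2) is \cite[Proposition 5.3.5]{Sai88} together with \cite[Theorem 2.14]{Sai90}. We recall the mechanism, as it involves only \(M\), \(N\) and \(S\). By the direct image theorem for pure modules, the \(E_1\)-page of the weight spectral sequence is a bigraded polarized Hodge--Lefschetz module for \(\ell\) and \(N\). This structure passes to \(E_2=E_\infty\) by \cite[Proposition 4.2.2]{Sai88}. One gets the isomorphisms \(\ell^i\) and finds that the \(\ell\)-primitive parts are of Lefschetz type. By the Lefschetz decomposition, so are the \(\cH^ih_*M\).

In (3) the morphism \(\rho\) is non-characteristic for all \(\gr^W_jM\), by Bertini's theorem in the second case. Such an inverse image is exact, shifts weights by the relative dimension, commutes with duality, and preserves polarizations up to a sign depending only on the relative dimension. See \cite[Lemma 2.25]{Sai90} and \cite[Theorem 9.3]{Sch16}.

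We call \(M\) \emph{integral} if its perverse sheaf has the form \(E\otimes\mathbb Q\) for a constructible complex \(E\) of \(\mathbb Z\)-modules. The operations in Theorem \ref{thm:saito} are defined over \(\mathbb Z\), so they preserve integrality. By induction on the support, each simple constituent of \(E\otimes\mathbb Q\) is the intersection complex of a local system with a lattice. Hence the \(\gr^W_jM\) are integral if \(M\) is.

\begin{theorem}[{\cite[Theorem D]{PPS17}}]\label{thm:PPS}
If \((\cM,F)\) underlies an integral polarizable pure Hodge module on an abelian variety, then every \(\gr^F_q\cM\) admits a Chen-Jiang decomposition.
\end{theorem}

\subsection{Limit modules}

\begin{definition}
A \emph{limit module} on a smooth variety is a \(\cD\)-module with good filtration \((\cM,F)\), with \(F_{-1}\cM=0\), that has a chain of \(\cD\)-submodules \(0=G_0\subset\dots\subset G_r=\cM\) with the following properties.
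\begin{enumerate}
\item Each \(G_{j-1}\) is a direct summand of \(G_j\) as a \(\cD\)-module.
\item With the induced filtration, \(\gr^G\cM=\bigoplus_jG_j/G_{j-1}\) underlies an integral mixed Hodge module of Lefschetz type.
\end{enumerate}
A \emph{limit sheaf} is a direct summand of \(F_0\cM\) for some limit module \(\cM\).
\end{definition}

The splittings in (1) are not required to respect \(F\). The argument for the next lemma is modelled on the proofs of degeneration of relative Hodge--de Rham spectral sequences in \cite{Del68,Ste76}.

\begin{lemma}\label{lem:push}
Let \(\cM\) be a limit module on \(W\), and let \(h\colon W\to Y\) be projective on its support. Then for all \(i,j,q\) the sequence
\begin{equation}\label{eq:ses}
0\to\cH^i(F_qh_+G_{j-1})\to\cH^i(F_qh_+G_j)\to\cH^i(F_qh_+\gr^G_j\cM)\to0
\end{equation}
is exact, and \(\cH^ih_+\cM\) is a limit module with \(F_0\cH^ih_+\cM=R^ih_*F_0\cM\).
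\end{lemma}

\begin{proof}
Each \(h_+\gr^G_j\cM\) is a direct summand of \(h_+\gr^G\cM\), so it is strict by Theorem \ref{thm:saito}(2). Assume inductively that \(h_+G_{j-1}\) is strict, and consider the square of connecting maps
\[
\begin{array}{ccc}
\cH^i(F_qh_+\gr^G_j\cM)&\longrightarrow&\cH^{i+1}(F_qh_+G_{j-1})\\
\downarrow&&\downarrow\\
\cH^ih_+\gr^G_j\cM&\longrightarrow&\cH^{i+1}h_+G_{j-1}.
\end{array}
\]
The bottom map vanishes because \(G_{j-1}\) is a direct summand of \(G_j\). The right map is injective, so the top map vanishes too. Thus \eqref{eq:ses} is exact. It maps to the corresponding unfiltered sequence, injectively on the outer terms and hence also in the middle. So \(h_+G_j\) is strict.

The modules \(\cH^ih_+G_j\) form a chain of direct summands of \(\cH^ih_+\cM\). By \eqref{eq:ses} and strictness, its associated graded with the induced filtration is the filtered module \(\cH^ih_+\gr^G\cM\). We conclude by Theorem \ref{thm:saito}(2) and \eqref{eq:lowest}.
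\end{proof}

\begin{lemma}\label{lem:pull}
Let \(\cM\) be a limit module on \(W\). Let \(\rho\colon T\to W\) be smooth, or the inclusion of a general member of a base point free linear system. Then \((\rho^\dagger\cM,\rho^\dagger F)\) is a limit module.
\end{lemma}

\begin{proof}
The sheaf \(\gr^F\gr^G\cM\) is coherent on the cotangent bundle, so it has finitely many associated points. A local equation of a general member is therefore a non-zero-divisor on it. In both cases, then, \(\rho^\dagger\) preserves the inclusions defining \(F\) and \(G\) and commutes with the formation of the filtered module \(\gr^G\cM\). It also preserves direct summands, so Theorem \ref{thm:saito}(3) gives the claim.
\end{proof}

In particular, limit sheaves on smooth projective varieties are stable under higher direct images and under finite \'etale pullback.

\section{Chen-Jiang decompositions for direct images of dualizing sheaves}

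We will prove Theorems \ref{thm:A} and \ref{thm:B} for the following larger class of schemes.

\begin{definition}\label{def:admissible}
A projective scheme \(X\) is \emph{admissible} if it has a regular embedding of constant positive codimension into a variety \(P\) such that
\begin{enumerate}
\item the blow-up of \(P\) along \(X\) has rational singularities, and
\item the normal bundle \(N_{X/P}\) is a quotient of a direct sum of semiample line bundles.
\end{enumerate}
\end{definition}

The divisors in Theorem \ref{thm:A} are admissible, since the blow-up is then \(P\) itself. In general (1) implies that \(P\) has rational singularities (see the proof of Lemma \ref{lem:cone}), so \(X\) is Cohen--Macaulay.

Let \(g\colon Y\to Z\) be a smooth fibration of relative dimension \(k\) between smooth projective varieties. By Grothendieck duality, the functor \(R^kg_*\) on coherent sheaves is left adjoint to \(g^\dagger\). The counit \(R^kg_*g^\dagger\sh G\to\sh G\) is the trace map, which is an isomorphism. The unit
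\[
\Psi_{\sh F}\colon\sh F\to\omega_{Y/Z}\otimes g^*R^kg_*\sh F
\]
is the relative Gysin morphism of \cite{Vil20}. The following precise form of Theorem \ref{thm:B} is proved in Section \ref{sec:splitting}.

\begin{theorem}\label{thm:precise}
Let \(Y\) be a smooth projective variety.
\begin{enumerate}
\item If \(X\) is admissible, \(L\) is semiample on \(X\), and \(f\colon X\to Y\) is any morphism, then every \(R^if_*(\omega_X\otimes L)\) is a limit sheaf.
\item If \(\sh F\) is a limit sheaf on \(Y\) and \(g\colon Y\to Z\) is as above, then \(\Psi_{\sh F}\) is split surjective.
\end{enumerate}
\end{theorem}

Granting this, we deduce Theorem \ref{thm:A} in the following form.

\begin{theorem}\label{thm:CJ}
Every limit sheaf \(\sh F\) on an abelian variety \(A\) admits a Chen-Jiang decomposition. In particular, so does \(R^if_*(\omega_X\otimes L)\) for \(X\) admissible, \(L\) semiample and \(f\colon X\to A\) arbitrary.
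\end{theorem}

\begin{proof}
\proofstep{1}{Cohomology support loci of limit sheaves.}
Let \(\sh F\) be a summand of \(F_0\cM\). The sheaf \(F_0\cM\) has a filtration with associated graded \(F_0\gr^G\cM\). This in turn is filtered by weight, with graded pieces \(\sh E_j=\gr^F_0\gr^W_j\gr^G\cM\). Hence
\[
V^k(A,\sh F)\subset\bigcup_jV^k(A,\sh E_j).
\]
By Theorem \ref{thm:PPS}, Lemma \ref{lem:loci} applies to each \(\sh E_j\). So \(\sh F\) is a GV-sheaf. Moreover, a codimension \(k\) component of \(V^k(A,\sh F)\) is a component of some \(V^k(A,\sh E_j)\), and is therefore a torsion translate of an abelian subvariety.

\proofstep{2}{Induction on \(\dim A\).}
Every coherent sheaf on \(A\) is a finite direct sum of indecomposable ones, so we may assume that \(\sh F\) is indecomposable. If it is M-regular, which is automatic when \(\dim A=0\), we are done.

Otherwise, by Step 1, there is some \(k>0\) for which \(V^k(A,\sh F)\) contains \(\alpha\otimes p^*\hat B\), where \(\alpha\) is torsion and \(p\colon A\to B\) is a quotient with connected fibres of dimension \(k\). Choose an isogeny \(\phi\) with \(\phi^*\alpha\) trivial. Then \(\sh F\otimes\alpha\) is a summand of \(\phi_*\phi^*\sh F\), hence a limit sheaf. So we may assume that \(\alpha\) is trivial.

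The \(R^jp_*\sh F\) are limit sheaves on \(B\), hence GV-sheaves by Step 1. For general \(\beta\in\hat B\), the Leray spectral sequence therefore gives
\[
H^0(B,R^kp_*\sh F\otimes\beta)=H^k(A,\sh F\otimes p^*\beta)\ne0 .
\]
Thus \(R^kp_*\sh F\ne0\). By Theorem \ref{thm:precise}(2), \(p^*R^kp_*\sh F\) is a non-zero direct summand of \(\sh F\), so it is isomorphic to \(\sh F\). By induction \(R^kp_*\sh F\) has a Chen-Jiang decomposition, and we pull it back along \(p\).
\end{proof}

\begin{corollary}\label{cor:smoothable}
Let \(X\) be a reduced projective scheme with Du Bois singularities, for instance a semi-log canonical one. Assume one of the following.
\begin{enumerate}
\item \(X\) is a fibre of a flat morphism \(P\to C\) to a smooth curve, and \(P\setminus X\) has rational singularities. This holds if \(X\) is smoothable.
\item \(X\) is a local complete intersection of constant positive codimension in a smooth variety \(P\), with globally generated normal bundle.
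\end{enumerate}
Then \(R^if_*\omega_X\) admits a Chen-Jiang decomposition for every morphism \(f\colon X\to A\) and every \(i\). If \(\omega_X\) is a semiample line bundle, so does \(R^if_*\omega_X^{\otimes m}\) for all \(m\ge1\).
\end{corollary}

\begin{proof}
Semi-log canonical singularities are Du Bois \cite[Corollary 6.32]{Kol13}. By Kov\'acs and Schwede \cite{KS16}, a variety has rational singularities if it contains a Du Bois Cartier divisor whose complement has rational singularities. In case (1) we apply this to \(X\subset P\). In case (2) we apply it to the exceptional divisor of the blow-up, which is a projective bundle over \(X\). In both cases \(X\) is admissible. Now take \(L=\cO_X\) or \(L=\omega_X^{\otimes(m-1)}\) in Theorem \ref{thm:CJ}.
\end{proof}

\section{Splitting of direct images of dualizing sheaves}\label{sec:splitting}

It remains to establish Theorem \ref{thm:precise}. The first two subsections prove part (1), and the third proves part (2).

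\subsection{The limit module of a fibre}

Let \(Q\) be a smooth variety and \(t\) a regular function on \(Q\), non-zero on each component. Let \(Q_0\subset Q\) be the subscheme defined by \(t\), so that \(\omega_{Q_0}\cong\omega_Q/t\omega_Q\).

\begin{lemma}\label{lem:fibre}
There is a limit module \(\cM\) on \(Q\), supported on \(Q_0\), such that \(F_0\cM\cong\omega_{Q_0}\) and \(F_q\cM\cdot t\subset F_{q-1}\cM\) for all \(q\).
\end{lemma}

\begin{proof}
Let \(\tau\) be the coordinate on \(\mathbb A^1\). The direct image of \(\omega_Q\) under the graph embedding of \(t\) into \(Q\times\mathbb A^1\) is
\[
\mathcal B=\bigoplus_{j\ge0}\omega_Q\otimes\partial_\tau^j,\qquad F_q\mathcal B=\bigoplus_{0\le j\le q}\omega_Q\otimes\partial_\tau^j .
\]
Let \(V_\bullet\) be the Kashiwara--Malgrange filtration on \(\mathcal B\) along \(\tau=0\). It is indexed so that \(\tau\partial_\tau-a\) is nilpotent on \(\gr^V_a\mathcal B\). We use three standard facts.
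\begin{enumerate}
\item[(a)] The filtered module \(\bigoplus_{-1\le a<0}\gr^V_a\mathcal B\) underlies a Tate twist of \(\psi_t\mathbb Q_Q^H[\dim Q]\).
\item[(b)] \((F_qV_a\mathcal B)\tau=F_qV_{a-1}\mathcal B\) for \(a<0\) \cite[3.2.1]{Sai88}.
\item[(c)] \(F_0\mathcal B\subset V_{<0}\mathcal B\), because the roots of the \(b\)-function of \(t\) are negative \cite{Kas76}.
\end{enumerate}

Set \(\cM=V_{<0}\mathcal B/V_{<-1}\mathcal B\), with the induced filtration \(F\). This is a \(\cD_Q\)-module on which \(\tau\) acts by zero. Let \(G\) be the finite chain induced by \(V\). The \(\cD_Q\)-linear operator \(\tau\partial_\tau\) has a different eigenvalue on each graded piece, so its generalized eigenspaces split the chain. By (a), \(\cM\) is a limit module.

The action of \(\tau\) on \(\mathcal B\) satisfies \((\eta\otimes\partial_\tau^j)(\tau-t)=j\,\eta\otimes\partial_\tau^{j-1}\). Thus \(\tau-t\) preserves \(V\) and lowers \(F\) by one. As \(\tau\) kills \(\cM\), we get \(F_q\cM\cdot t\subset F_{q-1}\cM\), and in particular \(\cM\) is supported on \(Q_0\). Finally, (b) and (c) give \(F_0\cM=F_0\mathcal B/(F_0\mathcal B)\tau=\omega_Q/t\omega_Q\).
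\end{proof}

Next we push this module forward along a morphism that is defined only on \(Q_0\). The Taylor expansion used below is familiar from the theory of crystals, and from Saito's treatment of filtered \(\cD\)-modules on singular spaces \cite[Section 2.1]{Sai88}.

\begin{proposition}\label{prop:transport}
Let \(h\colon Q_0\to W\) be a projective morphism of schemes, with \(W\) smooth. For each \(i\) there is a limit module on \(W\), supported on \(h(Q_0)\), whose piece \(F_0\) is \(R^ih_*\omega_{Q_0}\).
\end{proposition}

\begin{proof}
Let \(\gamma\colon Q_0\to Q\times W\) be the graph embedding, with image \(\Gamma\). We construct a limit module on \(Q\times W\), supported on \(\Gamma\), whose piece \(F_0\) is \(\gamma_*\omega_{Q_0}\). Lemma \ref{lem:push}, applied to the projection to \(W\), then finishes the proof.

\proofstep{1}{The underlying \(\cD\)-module.}
Let \(m=\dim W\). For a \(\cD_Q\)-module \(\cK\) supported on \(Q_0\), consider the local cohomology module
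\[
\widetilde{\cK}=\cH^m_\Gamma(\cK\boxtimes\omega_W).
\]
Near a point of \(\Gamma\), choose \'etale coordinates \(y_1,\dots,y_m\) on \(W\). Lift the functions \(y_j\circ h\) to functions \(\tilde y_j\) on \(Q\), and put \(z_j=y_j-\tilde y_j\). The subvariety \(Q'=\{z_1=\dots=z_m=0\}\) is \'etale over \(Q\), and after shrinking we have \(Q'\times_QQ_0=\Gamma\).

Since \(t\) acts locally nilpotently on \(\cK\), local cohomology along \(\Gamma\) agrees with local cohomology along \(Q'\). Hence \(\widetilde{\cK}\) is locally the direct image of \(\cK|_{Q'}\) under the embedding of \(Q'\). In multi-index notation, its sections are uniquely written as finite sums
\[
\sum_{\nu\in\mathbb N^m}\kappa_\nu\frac{dy}{z^{\nu+1}},\qquad\kappa_\nu\in\cK .
\]
In particular, \(\cK\mapsto\widetilde{\cK}\) is an exact functor. For \(\cM\) as in Lemma \ref{lem:fibre}, the \(\widetilde G_j\) form a chain of direct summands of \(\widetilde{\cM}\).

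\proofstep{2}{The filtration.}
Locally, let \(F_q\widetilde{\cM}\) consist of the sums with \(\kappa_\nu\in F_{q-|\nu|}\cM\). This is the usual filtration on the direct image from \(Q'\), so it depends at most on \(Q'\) and not on the coordinates.

We compare two choices of \(Q'\) in the analytic topology. There both are graphs of extensions of \(h\), so in the same coordinates they have equations \(z=0\) and \(z-\epsilon=0\), with \(\epsilon_j\in t\cO_Q\). We have the finite expansion
\[
\kappa\frac{dy}{(z-\epsilon)^{\nu+1}}=\sum_{\mu\in\mathbb N^m}\binom{\nu+\mu}{\mu}\kappa\epsilon^\mu\frac{dy}{z^{\nu+\mu+1}} .
\]
If \(\kappa\in F_{q-|\nu|}\cM\), then \(\kappa\epsilon^\mu\in F_{q-|\nu|-|\mu|}\cM\) by Lemma \ref{lem:fibre}. So one filtration is contained in the other, and by symmetry they agree. Hence \(F\) is globally defined, and \(F_{-1}\widetilde{\cM}=0\).

For \(\nu=0\) and \(\kappa\in F_0\cM\), only the term \(\mu=0\) survives. The local maps \(\kappa\mapsto\kappa\,dy/z\) therefore glue to an isomorphism \(\gamma_*\omega_{Q_0}\cong F_0\widetilde{\cM}\).

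\proofstep{3}{The associated graded.}
Let \(M\) be the mixed Hodge module with underlying filtered module \(\gr^G\cM\), and let \(\mathrm{pr}\colon Q\times W\to Q\) be the projection. By exactness, \(\gr^G\widetilde{\cM}=\cH^m_\Gamma(\gr^G\cM\boxtimes\omega_W)\). This is the \(\cD\)-module underlying \(\gamma_*\gamma^!\mathrm{pr}^!M\cong\gamma_*M\), where on the right \(M\) is viewed as a module on \((Q_0)_{\mathrm{red}}\).

Locally \(\gamma_*M\) is the direct image of \(M|_{Q'}\). Its Hodge filtration is thus given by the formula in Step 2, and so it is the filtration induced from \(\widetilde{\cM}\). Since \(\gamma_*M\) is just \(M\) in a different embedding, it is integral and of Lefschetz type.
\end{proof}

\subsection{Deformation to the normal cone}

Let \(X\subset P\) be a regular embedding with ideal \(I\). Put \(I^j=\cO_P\) for \(j\le0\), and let
\[
\mathcal X=\Spec_P\bigoplus_{j\in\mathbb Z}I^ju^{-j}.
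\]
The subscheme of \(\mathcal X\) defined by \(u\) is the total space \(\Tot(N_{X/P})\).

\begin{lemma}\label{lem:cone}
If the blow-up of \(P\) along \(X\) has rational singularities, then so does \(\mathcal X\).
\end{lemma}

\begin{proof}
Let \(\beta\) be the blow-up. As the embedding is regular, \(\mathbf R\beta_*\cO(j)=I^j\) for \(j\ge0\). Let \(\mu\colon P_1\to P\) be a log resolution of \(I\), with \(I\cO_{P_1}=\cO(-E)\). It factors through the blow-up, so the hypothesis gives \(\mathbf R\mu_*\cO(-jE)=I^j\) for \(j\ge0\). The case \(j=0\) says that \(P\) has rational singularities.

Let \(\mathcal X_1\) be obtained from \(E\subset P_1\) by the same construction as \(\mathcal X\). It is closed in \(\mathcal X\times_PP_1\), so \(\nu\colon\mathcal X_1\to\mathcal X\) is proper and birational. The formula above shows that \(\mathbf R\nu_*\cO_{\mathcal X_1}=\cO_{\mathcal X}\). \'Etale locally, \(\mathcal X_1\) is a normal toric hypersurface \(uv=x_1^{a_1}\cdots x_n^{a_n}\), so it has rational singularities. Composing \(\nu\) with a resolution of \(\mathcal X_1\) proves the lemma.
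\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}(1)]
Choose \(X\subset P\) as in Definition \ref{def:admissible}, and a surjection \(L_1\oplus\dots\oplus L_r\to N_{X/P}\) with each \(L_j\) semiample. Put \(L_0=L\), and fix \(e\ge2\) such that all \(L_j^e\) are globally generated.

\proofstep{1}{Extending the data to a smooth ambient variety.}
We claim that there is a closed embedding of \(X\) into a smooth quasi-projective variety \(W\) with these properties:
\begin{enumerate}
\item[(a)] \(f\) extends to a morphism \(W\to Y\);
\item[(b)] each \(L_j\) extends to a line bundle on \(W\), again written \(L_j\), with \(L_j^e\) globally generated;
\item[(c)] the chosen surjection extends to a surjection of vector bundles \(L_1\oplus\dots\oplus L_r\to N_W\).
\end{enumerate}
Write each \(L_j\) as a difference of very ample line bundles. This embeds \(X\) into the product of \(Y\) with some projective spaces, to which \(f\) and the \(L_j\) extend.

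For each \(j\) in turn, choose \(a\) sections generating \(L_j^e\) on \(X\). They lift the embedding to the complement of the zero section in \(\Tot((L_j^e)^{\oplus a})\), where the tautological sections generate \(L_j^e\). Finally, lift the embedding to the Grassmann bundle of quotients of \(L_1\oplus\dots\oplus L_r\). This proves the claim.

\proofstep{2}{A limit module on the normal bundle.}
Let \(\rho\colon\Tot(N_W)\to W\) be the projection. Then \(X'=\rho^{-1}(X)=\Tot(N_{X/P})\) is the fibre \(u=0\) of \(\mathcal X\), and \(\omega_{X'}=\rho^\dagger\omega_X\).

Take a projective resolution \(\nu\colon Q\to\mathcal X\) and put \(t=u\circ\nu\). By Lemma \ref{lem:cone}, \(\mathbf R\nu_*\omega_Q=\omega_{\mathcal X}\). Taking the cone of multiplication by \(u\) gives \(\mathbf R\nu_*\omega_{Q_0}=\omega_{X'}\). Now apply Proposition \ref{prop:transport} to \(Q_0\to X'\subset\Tot(N_W)\). We obtain a limit module on \(\Tot(N_W)\), supported over \(X\), whose piece \(F_0\) is \(\rho^\dagger\omega_X\).

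\proofstep{3}{Restricting to a cyclic cover.}
Using Lemma \ref{lem:pull}, pull this module back along the smooth morphism
\[
\Tot(L_0\oplus L_1\oplus\dots\oplus L_r)\to\Tot(N_W).
\]
Let \(v_j\) be the tautological section of \(L_j\) on the source. Together with finitely many generating sections of \(L_j^e\) on \(W\), the section \(v_j^e\) spans a base point free linear system. A general member has the form \(v_j^e=\sigma_j\), with \(\sigma_j\in H^0(W,L_j^e)\).

Restrict successively to such members for \(j=0,\dots,r\), again by Lemma \ref{lem:pull}. We arrive at a smooth variety \(T\), finite and flat over \(W\) via \(\pi\colon T\to W\). It carries a limit module \(\cM\), supported on the projective set \(\pi^{-1}(X)\), with \(F_0\cM=\pi^\dagger\omega_X\). As \(\pi_*\omega_{T/W}\) is dual to \(\pi_*\cO_T\), the projection formula gives
\[
\pi_*F_0\cM=\bigoplus_{0\le a_0,\dots,a_r<e}\omega_X\otimes L_0^{a_0}\otimes\dots\otimes L_r^{a_r}.
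\]
One of the summands is \(\omega_X\otimes L\). Lemma \ref{lem:push}, applied to \(T\to W\to Y\), shows that \(R^if_*(\omega_X\otimes L)\) is a limit sheaf.
\end{proof}

\subsection{Splitting the relative Gysin morphism}

For local systems, the use of hard Lefschetz to split off the invariant part goes back to Deligne; compare \cite[Section 5.4]{BBD82}. We carry it out on the piece \(F_0\) of a limit module.

\begin{proof}[Proof of Theorem \ref{thm:precise}(2)]
Since \(\Psi\) is natural, the claim passes to direct summands. So we may assume that \(\sh F=F_0\cM\) for a limit module \(\cM\).

\proofstep{1}{A candidate for the section.}
Let \((\cK,F)\) be any \(\cD_Y\)-module with a good filtration such that \(F_{-1}\cK=0\). As \(g\) is smooth, \(F_qg_+\cK\) is the derived direct image of the relative Spencer complex
\[
F_{q-k}\cK\otimes\textstyle\bigwedge^kT_{Y/Z}\to\dots\to F_{q-1}\cK\otimes T_{Y/Z}\to F_q\cK ,
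\]
placed in degrees \(-k,\dots,0\). Equivalently, this is the shifted relative de Rham complex of \(\cK\otimes\omega_{Y/Z}^{-1}\). Thus
\[
\sh I(\cK)=\cH^{-k}(F_kg_+\cK)
\]
is the coherent subsheaf of \(g_*(F_0\cK\otimes\omega_{Y/Z}^{-1})\) of sections that are horizontal along the fibres. Evaluation gives a map \(s_{\cK}\colon g^\dagger\sh I(\cK)\to F_0\cK\). Applying \(R^kg_*\) and the trace isomorphism, we get
\[
\lambda_{\cK}\colon\sh I(\cK)\to R^kg_*F_0\cK=\cH^k(F_0g_+\cK).
\]
This map is functorial in \((\cK,F)\). Naturality of \(\Psi\) gives \(\Psi_{F_0\cK}\circ s_{\cK}=g^\dagger\lambda_{\cK}\). It therefore suffices to show that \(\lambda_{\cM}\) is an isomorphism.

\proofstep{2}{The associated graded.}
Let \(\cK=\gr^G\cM\), and let \(\ell\) be an ample class on \(Y\). By Theorem \ref{thm:saito}(2), the complex \(g_+\cK\) is strict and \(\ell^k\) induces an isomorphism
\[
\sh I(\cK)=F_k\cH^{-k}g_+\cK\xrightarrow{\ \sim\ }F_0\cH^kg_+\cK=R^kg_*F_0\cK .
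\]
A local section \(\sigma\) of \(\sh I(\cK)\) defines a morphism from \(\Omega^\bullet_{Y/Z}\) to the relative de Rham complex of \(\cK\otimes\omega_{Y/Z}^{-1}\). In top degree this is the map \(\omega_{Y/Z}\to F_0\cK\) given by \(\sigma\). The cup product \(\ell^k\cup\sigma\) is the image under this morphism of the class of \(\ell^k\) in
\[
R^{2k}g_*\Omega^\bullet_{Y/Z}=R^kg_*\omega_{Y/Z}\cong\cO_Z .
\]
That class is a non-zero constant, since \(\ell^k\) has positive degree on the fibres. So the isomorphism above is a non-zero multiple of \(\lambda_{\cK}\). It follows that \(\lambda\) is an isomorphism for each summand \(\gr^G_j\cM\) of \(\cK\).

\proofstep{3}{Passing to extensions.}
Take \eqref{eq:ses} with \((i,q)=(-k,k)\) and with \((i,q)=(k,0)\). This gives a commutative diagram with exact rows, whose vertical maps are given by \(\lambda\):
\[
\begin{array}{ccccccccc}
0&\to&\sh I(G_{j-1})&\to&\sh I(G_j)&\to&\sh I(\gr^G_j\cM)&\to&0\\
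&&\downarrow&&\downarrow&&\downarrow\\
0&\to&R^kg_*F_0G_{j-1}&\to&R^kg_*F_0G_j&\to&R^kg_*F_0\gr^G_j\cM&\to&0.
\end{array}
\]
By Step 2 and induction on \(j\), the middle map is an isomorphism for all \(j\). In particular \(\lambda_{\cM}\) is one.
\end{proof}

This completes the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\subsection{Pairs, and necessity of the hypotheses}\label{sec:examples}

Theorem \ref{thm:A} also applies to pairs that need not be log canonical.

\begin{corollary}\label{cor:pairs}
Let \(D\) be an effective divisor on a smooth projective variety \(Y\), with \(\cO_D(D)\) semiample. Then \(R^if_*\omega_Y(D)\) admits a Chen-Jiang decomposition for every morphism \(f\colon Y\to A\) to an abelian variety and every \(i\).
\end{corollary}

\begin{proof}
Let \(u\) be the coordinate on \(\mathbb A^1\), and let \(\beta\colon P\to Y\times\mathbb A^1\) be the blow-up of \(D\times\{0\}\), with exceptional divisor \(E\). If \(x\) is a local equation of \(D\), then \(P\) has the charts \(x=uv\) and \(u=xw\). The first has rational singularities by Lemma \ref{lem:cone}, and the second is smooth.

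Let \(X=\{u=0\}\subset P\), let \(D'=\beta^*(D\times\mathbb A^1)-E=\{v=0\}\), and put \(L=\cO_X(D')\). For \(s\in H^0(D,\cO_D(eD))\) with \(e\ge1\), the expression \(s/v^e=sw^e\) is well defined on \(X\), because \(xw=0\) there. It is a section of \(L^e\) that restricts to \(s\) on \(X\cap D'\cong D\). Away from \(D'\), the canonical section generates \(L^e\). Hence \(L\) is semiample.

Since \(\omega_P=\beta^*\omega_{Y\times\mathbb A^1}(E)\), we have \(\mathbf R\beta_*\omega_P(D')=\omega_{Y\times\mathbb A^1}(D\times\mathbb A^1)\). Taking the cone of multiplication by \(u\) gives \(\mathbf R\beta_*(\omega_X\otimes L)=\omega_Y(D)\). Now apply Theorem \ref{thm:A} to \(f\circ\beta|_X\).
\end{proof}

In the counterexample of \cite[Theorem A]{BA26}, the divisor \(D\) consists of two disjoint elliptic curves of self-intersection \(-1\). So the hypothesis on \(\cO_D(D)\) cannot be omitted. The next two examples concern the hypotheses of Theorem \ref{thm:A} itself. In both, \(A\) is an elliptic curve.

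\begin{example}
A nef normal bundle is not enough. We adapt the ruled surface example discussed in \cite[Section 2]{BA26}. Let \(U\) be the non-split extension of \(\cO_A\) by itself, and let \(Y=\mathbb P(U)\). Then \(\cO_Y(1)\) is nef and \(\omega_Y=\cO_Y(-2)\).

Let \(X\) be twice the zero section in the smooth variety \(P=\Tot(\cO_Y(3))\). Its normal bundle is the pullback of \(\cO_Y(6)\), which is nef. The direct image of \(\omega_X\) on \(Y\) is \(\cO_Y(-2)\oplus\cO_Y(1)\), so its direct image on \(A\) is \(U\). This bundle is indecomposable of rank two and is not M-regular, so it has no Chen-Jiang decomposition.
\end{example}

\begin{example}
Smoothability alone is not enough. Let \(H\) be the pullback of \(\cO(1)\) under a double cover \(A\to\mathbb P^1\). The Koszul complex of the squares of the coordinates gives an extension
\[
0\to H^{-1}\to H\oplus H\to H^3\to0 .
\]
Multiply its class by \(t\in\mathbb A^1\). We obtain a bundle \(\sh E\) on \(A\times\mathbb A^1\) that is the pullback of \(H\oplus H\) over \(t\ne0\), while \(\sh E_0=H^{-1}\oplus H^3\).

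On \(\mathcal Y=\mathbb P(\sh E)\), let \(\sh L=\cO(1)\otimes\omega_{\mathcal Y}^{-1}\). Over \(t\ne0\), the pair \((\mathcal Y,\sh L)\) is the constant family \((A\times\mathbb P^1,H\boxtimes\cO(3))\). Choose a section of \((H\boxtimes\cO(3))^2\) with smooth divisor, and multiply it by a power of \(t\) so that it extends to a section \(\sigma\) of \(\sh L^2\).

The double cover \(P=\{v^2=\sigma\}\subset\Tot(\sh L)\) is flat and projective over \(\mathbb A^1\), and smooth over \(t\ne0\). Its fibre \(X\) over \(0\) is Gorenstein, with trivial normal bundle. The direct image of \(\omega_X\) on \(A\) is \(\sh E_0\). This has the summand \(H^{-1}\), so it is not even a GV-sheaf.
\end{example}

\begin{remark}
Two natural extensions are not settled here. In codimension at least two, we do not know whether Definition \ref{def:admissible}(1) can be weakened to the condition that \(P\) has rational singularities. We also do not know whether \(f_*\omega_X^{\otimes m}\) decomposes for \(m\ge2\) when \(X\) is smoothable, Gorenstein and semi-log canonical, but \(\omega_X\) is not semiample.
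\end{remark}

\begin{thebibliography}{BBD82}

\bibitem[BA26]{BA26} H. Benammar Ammar, \emph{Log canonical counterexamples to the Chen--Jiang decomposition}, arXiv:2609.13623.

\bibitem[BBD82]{BBD82} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[CJ18]{CJ18} J. A. Chen and Z. Jiang, \emph{Positivity in varieties of maximal Albanese dimension}, J. Reine Angew. Math. 736 (2018), 225--253.

\bibitem[Del68]{Del68} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968), 107--126.

\bibitem[GL87]{GL87} M. Green and R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987), 389--407.

\bibitem[GL91]{GL91} M. Green and R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991), 87--103.

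\bibitem[Hac04]{Hac04} C. D. Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. 575 (2004), 173--187.

\bibitem[Jia20]{Jia20} Z. Jiang, \emph{M-regular decompositions for pushforwards of pluricanonical bundles of pairs to abelian varieties}, arXiv:2006.02393.

\bibitem[Kas76]{Kas76} M. Kashiwara, \emph{B-functions and holonomic systems}, Invent. Math. 38 (1976), 33--53.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem[KS16]{KS16} S. J. Kov\'acs and K. Schwede, \emph{Inversion of adjunction for rational and Du Bois pairs}, Algebra Number Theory 10 (2016), 969--1000.

\bibitem[LPS20]{LPS20} L. Lombardi, M. Popa and C. Schnell, \emph{Pushforwards of pluricanonical bundles under morphisms to abelian varieties}, J. Eur. Math. Soc. 22 (2020), 2511--2536.

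\bibitem[Men21]{Men21} F. Meng, \emph{Pushforwards of klt pairs under morphisms to abelian varieties}, Math. Ann. 380 (2021), 1655--1685.

\bibitem[PPS17]{PPS17} G. Pareschi, M. Popa and C. Schnell, \emph{Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds}, Geom. Topol. 21 (2017), 2419--2460.

\bibitem[Sai88]{Sai88} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.

\bibitem[Sai90]{Sai90} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.

\bibitem[Sch16]{Sch16} C. Schnell, \emph{On Saito's vanishing theorem}, Math. Res. Lett. 23 (2016), 499--527.

\bibitem[Sim93]{Sim93} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. (4) 26 (1993), 361--401.

\bibitem[Ste76]{Ste76} J. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. 31 (1976), 229--257.

\bibitem[Vil20]{Vil20} M. B. Villadsen, \emph{Chen-Jiang decompositions for projective varieties, without Hodge modules}, arXiv:2010.10655.

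\end{thebibliography}
\end{document}
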